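\documentclass[12pt,aps,preprint]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\I}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Two-flavor framework with uniform error bounds for neutrino oscillations with general nonstandard interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two-flavor description of neutrino oscillations with nonstandard interactions to a nonzero solar mass-squared difference and a general Hermitian interaction matrix. For any monotonic density profile, the evolution matrix is approximated by a product of at most three two-flavor evolutions. The error is bounded in terms of the relative splittings $\eta$ and $\zeta$ of the two closest eigenvalues of the vacuum and matter terms, independently of the energy, the baseline, and the range and gradient of the density. For $\eta,\zeta\leq 0.02$ and an effective mixing angle of at most $30^\circ$, every probability is obtained to within $2.6(\sqrt\eta+\sqrt\zeta)$, and to within $2.5(\eta+\zeta)$ after one further integration per factor. We prove that the square-root law is the best possible for reductions that decouple one state at a time. We also prove that, for polynomial, exponential, and Earth-shell profiles, an exact expression through finitely many two-flavor problems exists if and only if the vacuum and matter terms share an eigenvector.
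\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillation experiments are now precise enough that both mass-squared differences must be kept when searching for subleading effects, such as nonstandard interactions (NSIs) with matter. When the density varies, the three-flavor problem is much harder than the two-flavor one, for which many solutions and methods are available. In this paper, we determine how accurately the former can be reduced to the latter, and when the reduction is exact. The accuracy will be given in terms of two small parameters, $\eta$ and $\zeta$, and an angle $\theta'$, all introduced in Sec.~\ref{sec:NSI}.

NSIs replace the standard matter potential \cite{Wolfenstein,MS} by a Hermitian matrix, which atmospheric data constrain least when two of its eigenvalues are close \cite{FLM,FL}. Blennow and Ohlsson \cite{BO} found that, if these eigenvalues coincide and $\Delta m_{21}^2=0$, one fixed state decouples for every density profile. They considered NSIs in the $e$-$\tau$ sector, and Gonzalez-Garcia, Maltoni, and Salvado \cite{GMS} used the reduction for an arbitrary flavor direction under the same two assumptions. Outside this limit, there are expansions and exact formulas for constant density \cite{KMU,DMP,DHS}, an expansion around the average density in the Earth \cite{Liao}, and general numerical methods \cite{Bustamante}. It is also common to treat well-separated resonances as independent two-flavor problems \cite{KP,DS,AMS}, and the version of this idea given by Kneller and McLaughlin \cite{KM} is the closest to our construction. To our knowledge, none of these two-flavor approximations has been given an error bound that is uniform in the energy and the profile.

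We begin in Sec.~\ref{sec:NSI} by writing the Hamiltonian in a form that treats vacuum and matter symmetrically. In Sec.~\ref{sec:reduction}, we derive the framework and its error bounds, and relate them to earlier work. Section~\ref{sec:limits} contains a matching lower bound and the condition for an exact reduction. The bounds are evaluated for realistic parameters in Sec.~\ref{sec:application}, and Sec.~\ref{sec:summary} collects the conclusions.

\section{Neutrino oscillations with general nonstandard interactions}
\label{sec:NSI}

A neutrino of energy $E$ evolves in the flavor basis with the Hamiltonian $H=H_0+V(x)W$, where
\begin{equation}
H_0=\frac{1}{2E}U\diag(0,\Delta m_{21}^2,\Delta m_{31}^2)U^\dagger,\qquad
W_{\alpha\beta}=\delta_{\alpha e}\delta_{\beta e}+\eps_{\alpha\beta}.
\end{equation}
Here $U$ is the leptonic mixing matrix, $V=\sqrt2G_FN_e$, and $\eps$ is a constant Hermitian matrix. We exclude the trivial case where $W$ is a multiple of unity. Let $w_1$ and $w_2$ be the two closest eigenvalues of $W$, and let $a_v$ be a unit eigenvector for the remaining eigenvalue $w_3$. As in Ref.~\cite{BO}, we denote the third column of $U$ by $a_\Delta$ and put
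\begin{equation}
s'=\sin\theta'=|a_\Delta^\dagger a_v|,\qquad c'=\cos\theta'.
\end{equation}
In addition, we define
\begin{equation}
\Delta=\frac{\Delta m_{31}^2+\Delta m_{32}^2}{4E},\quad
\bar v=w_3-\frac{w_1+w_2}{2},\quad
\eta=\frac{\Delta m_{21}^2}{4E|\Delta|},\quad
\zeta=\frac{|w_2-w_1|}{2|\bar v|}.
\end{equation}
The parameters $\eta$ and $\zeta$ depend on neither energy nor density. The measured masses give $\eta\simeq0.015$ \cite{NuFit}, and standard interactions correspond to $\zeta=0$ and $\theta'=\theta_{13}$. For the eigenvalues $(v,0,\xi)$ of Ref.~\cite{BO}, we have $\zeta=|\xi/(2v-\xi)|$, which measures the distance from the atmospheric parabola $\xi=0$.

After removing a multiple of unity, the Hamiltonian equals $\Delta\,h(r)$, where
\begin{equation}
h(r)=A+\sigma rB,\qquad
A=a_\Delta a_\Delta^\dagger+\eta Z_\Delta,\qquad
B=a_va_v^\dagger+\zeta Z_v,
\label{eq:h}
\end{equation}
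and $\sigma r=V\bar v/\Delta$ with $\sigma=\pm1$ and $r\geq0$. The Hermitian matrices $Z_\Delta$ and $Z_v$ have eigenvalues $0,\pm1$ and obey $Z_\Delta a_\Delta=Z_va_v=0$. Antineutrinos are obtained by complex conjugation and $\sigma\to-\sigma$, so that Eq.~(\ref{eq:h}) covers them as well as both mass orderings. Since
\begin{equation}
h(r)=\sigma r\,(B+\sigma r^{-1}A),
\label{eq:duality}
\end{equation}
exchanging the vacuum and matter terms amounts to $r\to1/r$.

The density is taken to be piecewise smooth. To include jumps, we describe the path by a parameter $t$ such that $x(t)$ and $r(t)$ are continuous, with $x$ held fixed while $r$ runs across a jump. The evolution matrix then satisfies
\begin{equation}
\I\dot S=\dot x\,\Delta\,h(r)\,S,\qquad S(0)=1,
\label{eq:evolution}
\end{equation}
and $P_{\alpha\beta}=|S_{\beta\alpha}|^2$. Errors will be measured in the operator norm. For unit vectors $\psi$ and $\hat\psi$, the norm of $\psi\psi^\dagger-\hat\psi\hat\psi^\dagger$ is $(1-|\hat\psi^\dagger\psi|^2)^{1/2}\leq\|\psi-\hat\psi\|$. Hence, any unitary approximation $\hat S$ gives probabilities with
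\begin{equation}
|P_{\alpha\beta}-\hat P_{\alpha\beta}|\leq\|S-\hat S\|.
\label{eq:prob}
\end{equation}

\section{Reduction to successive two-flavor evolutions}
\label{sec:reduction}

In general, $h(r)$ has no eigenvector that is independent of $r$. However, we will find that the $r$ axis can be covered by three ranges, in each of which one eigenvector moves only a short total distance. We assume $c'>0$ throughout this section.

\subsection{Decoupling of one eigenstate}
\label{sec:one}

Suppose that $\lambda(r)$ is a simple eigenvalue of $h(r)$ in some interval, with a smooth unit eigenvector $n(r)$. Let $R$ be the inverse of $h-\lambda$ on the plane orthogonal to $n$, with $Rn=0$. Differentiating $hn=\lambda n$ gives the speed of the eigenstate,
\begin{equation}
u(r)\equiv\left\|(1-nn^\dagger)\frac{dn}{dr}\right\|=\|RBn\|.
\label{eq:speed}
\end{equation}
We complete $n$ to a smooth unitary matrix $T(r)=(n,F)$, where $F=(a_x,a_y)$ is a $3\times2$ matrix. In this moving basis, the diagonal blocks of the Hamiltonian are
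\begin{equation}
\dot\Phi=\dot x\,\Delta\,\lambda-\I n^\dagger\dot n,\qquad
H_2=\dot x\,\Delta\,F^\dagger hF-\I F^\dagger\dot F.
\label{eq:H2}
\end{equation}
Let $\Phi(0)=0$, and let $S_2$ solve the two-flavor problem $\I\dot S_2=H_2S_2$ with $S_2(0)=1$. No adiabatic assumption is made about $S_2$. With $D=\diag(e^{-\I\Phi},S_2)$, the exact evolution from $r_i$ to $r_f$ is $S=T(r_f)DYT(r_i)^\dagger$, where $Y(0)=1$ and, by Eq.~(\ref{eq:evolution}),
\begin{equation}
\dot Y=MY,\qquad
M=\begin{pmatrix}0&j^\dagger\\-j&0\end{pmatrix},\qquad
j=e^{-\I\Phi}S_2^\dagger F^\dagger\dot n.
\label{eq:Y}
\end{equation}
Since $\|M\|=u|\dot r|$, the deviation of $Y$ from unity is controlled by the length
\begin{equation}
\ell=\int u(r)\,|dr|,
\end{equation}
in which the baseline does not appear.

We will use the two unitary approximations
\begin{equation}
S^{(0)}=T(r_f)\,D\,T(r_i)^\dagger,\qquad
S^{(1)}=T(r_f)\,D\,e^{\Omega}\,T(r_i)^\dagger,\qquad
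\Omega=\int M\,dt.
\label{eq:approx}
\end{equation}
The first is the adiabatic decoupling of a single state \cite{Kato}. The second adds the first Magnus term \cite{Magnus}. It requires only the integral $J=\int j\,dt$ of the two-flavor solution, and $e^\Omega$ is a rotation through the angle $\|J\|$ between two states.

As $Y$ is unitary, Eq.~(\ref{eq:Y}) gives $\|Y-1\|\leq\ell$. Furthermore, $de^\Omega/dt=\tilde Me^\Omega$ with $\tilde M=\int_0^1e^{s\Omega}Me^{-s\Omega}ds$, so that
\[
\left\|\frac{d}{dt}\left(Y^\dagger e^\Omega\right)\right\|=\|\tilde M-M\|\leq\frac12\|[\Omega,M]\|\leq\ell\dot\ell.
\]
It follows that
\begin{equation}
\|S-S^{(0)}\|\leq\ell,\qquad\|S-S^{(1)}\|\leq\frac{\ell^2}{2}.
\label{eq:onerange}
\end{equation}
Similarly, iterating $Y=1+\int MY\,dt$ shows that the Dyson series for $Y$, truncated after order $p$, has an error of at most $\ell^{p+1}/(p+1)!$. The remaining task is to find eigenstates for which $\ell$ is small.

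\subsection{The decoupled state at low and high densities}

For small $r$, we choose the largest eigenvalue of $h$, for which $n(0)=a_\Delta$. The spectrum of $B$ has width $1+\zeta$. By Weyl's inequalities, the chosen eigenvalue is therefore separated from the others by at least
\[
g(r)=1-\eta-(1+\zeta)r,
\]
and we consider the range where $g>0$. We fix the phase by $n^\dagger dn/dr=0$, so that $\|n-a_\Delta\|\leq l(r)\equiv\int_0^ru\,dr$. For $\mu=a_\Delta^\dagger Ba_\Delta$, we have $\|B-\mu\|\leq1+\zeta$ and
\[
\|(B-\mu)a_\Delta\|=\|(1-a_\Delta a_\Delta^\dagger)Ba_\Delta\|\leq d\equiv s'c'+\zeta.
\]
Since $Rn=0$, Eq.~(\ref{eq:speed}) yields
\begin{equation}
gu\leq\|(B-\mu)n\|\leq d+(1+\zeta)l.
\label{eq:gu}
\end{equation}
This says that the derivative of $gl$ is at most $d$, whence $l\leq rd/g$. Inserting this back into Eq.~(\ref{eq:gu}) gives $u\leq(1-\eta)d/g^2$, or
\begin{equation}
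u\leq\frac{df_\Delta}{dr},\qquad
f_\Delta(r)=\frac{(s'c'+\zeta)\,r}{1-\eta-(1+\zeta)r},\qquad
r<\frac{1-\eta}{1+\zeta}.
\label{eq:low}
\end{equation}

For large $r$, we choose the largest eigenvalue of $\sigma h$, whose eigenvector tends to $a_v$. By Eq.~(\ref{eq:duality}), the same argument applies with $r\to1/r$ and $\eta\leftrightarrow\zeta$, and we obtain
\begin{equation}
u\leq-\frac{df_v}{dr},\qquad
f_v(r)=\frac{s'c'+\eta}{(1-\zeta)r-1-\eta},\qquad
r>\frac{1+\eta}{1-\zeta}.
\label{eq:high}
\end{equation}

\subsection{The decoupled state at intermediate densities}

Both of the above bounds fail near $r=1$, where the atmospheric resonance may occur. In this region, we write
\[
h=h_*+K,\qquad
h_*=a_\Delta a_\Delta^\dagger+\sigma r\,a_va_v^\dagger,\qquad
K=\eta Z_\Delta+\sigma r\zeta Z_v,
\]
so that $\|K\|\leq\kappa\equiv\eta+\zeta r$. The matrix $h_*$ annihilates the unit vector $a_0$ orthogonal to $a_\Delta$ and $a_v$, which is the decoupled state of Ref.~\cite{BO}. In the plane orthogonal to $a_0$, we introduce the basis dual to $(a_\Delta,a_v)$,
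\[
b_\Delta=\frac{a_\Delta-a_v(a_v^\dagger a_\Delta)}{c^{\prime2}},\qquad
b_v=\frac{a_v-a_\Delta(a_\Delta^\dagger a_v)}{c^{\prime2}}.
\]
These vectors have norm $1/c'$ and satisfy
\begin{equation}
h_*b_\Delta=a_\Delta,\qquad h_*b_v=\sigma r\,a_v,\qquad
a_\Delta b_\Delta^\dagger+a_vb_v^\dagger=1-a_0a_0^\dagger.
\label{eq:dual}
\end{equation}
Thus, the inverse of $h_*$ on this plane is $b_\Delta b_\Delta^\dagger+\sigma r^{-1}b_vb_v^\dagger$, and the nonzero eigenvalues of $h_*$ have modulus at least $g_*=c^{\prime2}r/(1+r)$. We consider the range where
\begin{equation}
q(r)\equiv\frac{\kappa}{g_*}=\frac{\eta+\zeta+\eta/r+\zeta r}{c^{\prime2}}<\frac13,
\label{eq:q}
\end{equation}
which is an interval since $q$ is convex.

By Weyl's inequalities, $h$ has exactly one eigenvalue with $|\lambda|\leq\kappa$, while the other two have modulus at least $g_*-\kappa$. We choose this eigenvalue. Then $\|R\|\leq1/(g_*-2\kappa)$, and $h_*=(h-\lambda)-(K-\lambda)$ implies
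\[
\|Rh_*\|\leq1+\frac{2\kappa}{g_*-2\kappa}=\frac{1}{1-2q}.
\]
Together with Eq.~(\ref{eq:dual}), this gives
\begin{equation}
\|Ra_\Delta\|\leq\frac{1}{c'(1-2q)},\qquad
\|Ra_v\|\leq\frac{1}{rc'(1-2q)}.
\label{eq:Ra}
\end{equation}
Next, let $\cos\vartheta=|a_0^\dagger n|$. As in the Davis--Kahan estimate \cite{DK}, expanding $a_0$ in eigenvectors of $h$ shows that $(g_*-\kappa)\sin\vartheta\leq\|ha_0\|\leq\kappa$. Hence, $\sin\vartheta\leq q/(1-q)$ and $\cos^2\vartheta\geq1-2q$. The oblique projector
\[
\Pi=1-\frac{na_0^\dagger}{a_0^\dagger n}
\]
maps onto the plane orthogonal to $a_0$ and obeys $\Pi n=0$, $R\Pi=R$, and $\|\Pi\|=\|1-\Pi\|=1/\cos\vartheta$.

Acting with $\Pi$ on $hn=\lambda n$, we find $h_*n=-\Pi Kn$, and therefore $\sigma r\,a_v^\dagger n=-b_v^\dagger\Pi Kn$. Using the last relation in Eq.~(\ref{eq:dual}), we arrive at the exact identity
\begin{eqnarray}
\sigma r\,\Pi Bn&=&-a_vb_v^\dagger\Pi(\eta Z_\Delta+\sigma r\zeta Z_v)n
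+\sigma r\zeta\,(a_\Delta b_\Delta^\dagger+a_vb_v^\dagger)\Pi Z_vn\nonumber\\
&=&\sigma r\zeta\,a_\Delta\,(b_\Delta^\dagger\Pi Z_vn)-\eta\,a_v\,(b_v^\dagger\Pi Z_\Delta n).
\label{eq:identity}
\end{eqnarray}
Each scalar in parentheses in the last line has modulus at most $1/(c'\cos\vartheta)$. We now apply $R$ and use Eqs.~(\ref{eq:speed}) and (\ref{eq:Ra}). Since $(1-2q)^{3/2}\geq1-3q$, the result is
\begin{equation}
u\leq\frac{\eta/r^2+\zeta}{c^{\prime2}\,[1-3q(r)]}.
\label{eq:mid}
\end{equation}
In particular, the speed is of first order in $\eta$ and $\zeta$ all the way through the resonance, however narrow the resonance is.

\subsection{The full evolution matrix}
\label{sec:full}

We choose $r_1$ in the range of Eq.~(\ref{eq:low}) and $r_2$ in the range of Eq.~(\ref{eq:high}) such that $Q=\max\{q(r_1),q(r_2)\}<1/3$. The three states found above are used for $r\leq r_1$, $r_1\leq r\leq r_2$, and $r\geq r_2$, respectively. By Eqs.~(\ref{eq:low}), (\ref{eq:mid}), and (\ref{eq:high}), their total lengths in these ranges are at most
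\begin{equation}
\ell_1=f_\Delta(r_1),\qquad
\ell_2=\frac{\eta\,(r_1^{-1}-r_2^{-1})+\zeta\,(r_2-r_1)}{c^{\prime2}(1-3Q)},\qquad
\ell_3=f_v(r_2).
\label{eq:lengths}
\end{equation}
If $\zeta=0$, we let $r_2\to\infty$ and the third range is absent. Likewise, we let $r_1\to0$ if $\eta=0$.

All ingredients of $H_2$ are algebraic. The eigenvalue $\lambda$ is a root of the characteristic cubic, and $n$ is the unit vector orthogonal to the columns of $h-\lambda$. In the first two ranges, one may take $a_x\propto(1-nn^\dagger)a_v$, with $a_y$ orthogonal to $n$ and $a_x$. This $a_x$ is well defined. In the second range, the reason is that $\cos\vartheta>0$. In the first, $n\propto a_v$ at one point would make $a_v$ an eigenvector for all $r$, so that $n$ would be constant, contrary to $c'>0$. In the third range, $a_v$ is replaced by $a_\Delta$.

A monotonic profile passes through each range at most once. We cut the path where $r=r_1$ and $r=r_2$, and from now on $S^{(0)}$ and $S^{(1)}$ denote the ordered products of the matrices (\ref{eq:approx}) for the resulting parts. For a product of unitary matrices, the errors of the factors at most add. We have thus proved our main result:

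\emph{For every monotonic density profile, every energy, and every baseline, at most three two-flavor problems determine the evolution matrix to within}
\begin{equation}
\|S-S^{(0)}\|\leq\ell_1+\ell_2+\ell_3,\qquad
\|S-S^{(1)}\|\leq\frac{\ell_1^2+\ell_2^2+\ell_3^2}{2}.
\label{eq:main}
\end{equation}
\emph{The same bounds hold for all nine oscillation probabilities.}

If the Dyson series of order $p$ is used in each part, the error in $S$ is at most
\begin{equation}
\prod_{k=1}^3\left[1+\frac{\ell_k^{p+1}}{(p+1)!}\right]-1,
\label{eq:orderp}
\end{equation}
so that the corrections converge uniformly in the energy and the profile. For a profile made up of several monotonic pieces, we apply the construction to each piece and add the bounds (\ref{eq:main}). The matrix $W$ may differ from piece to piece.

To obtain simple constants, suppose that $\eta,\zeta\leq0.02$ and $\theta'\leq30^\circ$, and put $r_1=2\sqrt\eta$ and $r_2=1/(2\sqrt\zeta)$. Then $s'c'+\zeta\leq0.454$ and $g(r_1)\geq0.691$, which gives $\ell_1\leq1.32\sqrt\eta$ and, by symmetry, $\ell_3\leq1.32\sqrt\zeta$. Moreover, $c^{\prime2}Q\leq0.1164$, so that $c^{\prime2}(1-3Q)\geq0.4$ and $\ell_2\leq1.25(\sqrt\eta+\sqrt\zeta)$. Consequently,
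\begin{equation}
\|S-S^{(0)}\|\leq2.6\left(\sqrt\eta+\sqrt\zeta\right),\qquad
\|S-S^{(1)}\|\leq2.5\,(\eta+\zeta).
\label{eq:simple}
\end{equation}
For any fixed $0<\theta'<\pi/2$ and $\eta,\zeta\to0$, we may instead take $r_1^2=\eta/(s'c^{\prime3})$ and $r_2^2=s'c^{\prime3}/\zeta$. In this case, $Q\to0$ and Eq.~(\ref{eq:lengths}) leads to
\begin{equation}
\|S-S^{(0)}\|\leq[2+o(1)]\sqrt{\tan\theta'}\left(\sqrt\eta+\sqrt\zeta\right).
\label{eq:upper}
\end{equation}

\subsection{Comparison with earlier results}

For $\eta=\zeta=0$, only the intermediate range remains, with $n=a_0$, $a_x=a_v$, and $\ell_2=0$. With $t=x$ and a suitable phase of $a_y$, Eq.~(\ref{eq:H2}) becomes
\[
H_2=V\bar v\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\Delta\begin{pmatrix}s^{\prime2}&s'c'\\s'c'&c^{\prime2}\end{pmatrix},
\]
and we recover the exact reduction of Refs.~\cite{BO,GMS}. Away from this limit, that reduction omits $K$, and the error accumulates along the path. Already in vacuum, it misses the phase $\Delta m_{21}^2L/(2E)$, which is about 2.4 for $E=1$~GeV and a baseline $L$ equal to the diameter of the Earth. In contrast, $S^{(0)}$ is exact at constant density, and its error bound does not grow with $L$. A perturbative treatment of deviations from the atmospheric parabola was proposed in Ref.~\cite{BO}, and Eq.~(\ref{eq:orderp}) provides one with a controlled remainder.

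Our first range corresponds to the decoupling of the third mass eigenstate used in solar neutrino analyses with NSIs \cite{Coloma}. Our third range corresponds to the decoupling of $a_v$ in Refs.~\cite{FLM,FL}. Cutting the path into parts with one decoupled matter eigenstate in each was described for flavor-diagonal potentials in Ref.~\cite{KM}, under the assumption that only one nonadiabatic coupling is significant at a time. The estimates (\ref{eq:low}), (\ref{eq:high}), and (\ref{eq:mid}) replace this assumption by explicit bounds, extend it to general NSIs, and determine where to cut. Finally, the expansion of Ref.~\cite{Liao} includes NSIs, but it relies on a mild density variation and is stated for $E\gtrsim0.5$~GeV. Neither restriction is needed in Eq.~(\ref{eq:main}).

\section{Limits on two-flavor reductions}
\label{sec:limits}

\subsection{The best possible accuracy}

One may ask whether other decoupled states would remove the square roots from Eq.~(\ref{eq:upper}). We define a \emph{reduction with $N$ ranges} to be a division of the $r$ axis into $N$ intervals, together with a unit vector $m(r)$ for each $r$. For a profile that stays in one interval and runs from $r_i$ to $r_f$, the approximate evolution matrix must satisfy $\hat Sm(r_i)\propto m(r_f)$. The intervals and $m$ may depend on the energy and on all parameters, but not on the profile. Nothing is assumed about how the remaining two-flavor block is computed. Reference~\cite{BO} has $N=1$ and $m=a_0$, while $S^{(0)}$ has $N\leq3$.

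Consider two layers with values $r$ and $r'$ in the same interval, such that $h(r)$ and $h(r')$ are nondegenerate. Let $n_i$ and $n_j'$ be their eigenvectors, and put $O_{ij}=n_i^\dagger n_j'$, $m=m(r)$, and $m'=m(r')$. Averaging over the lengths of both layers removes all interference terms, leaving
\[
\overline{|m^{\prime\dagger}Sm|^2}=\sum_{i,j}|n_i^\dagger m|^2\,|O_{ij}|^2\,|m^{\prime\dagger}n_j'|^2\leq\max_{i,j}|O_{ij}|^2.
\]
Since $\|S-\hat S\|\geq\|(1-m'm^{\prime\dagger})Sm\|$, the supremum $\mathcal E$ of the error over monotonic profiles obeys
\begin{equation}
\mathcal E^2\geq1-\max_{i,j}|O_{ij}|^2,
\label{eq:overlap}
\end{equation}
whatever the choice of $m(r)$.

We now keep $a_\Delta$, $a_v$, $Z_\Delta$, and $Z_v$ fixed, with $0<\theta'<\pi/2$, and let $\eta,\zeta\to0$. We define
\begin{equation}
\gamma_\Delta=c'\,|b_v^\dagger Z_\Delta a_0|,\qquad
\gamma_v=c'\,|b_\Delta^\dagger Z_va_0|,
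\end{equation}
which lie between zero and one and are generically nonzero. For $\eta>0$, let $r=y\sqrt\eta$, with $y$ in a fixed compact interval of $(0,\infty)$. All limits below are uniform in $y$. Since $\|K\|=o(r)$, the eigenvalues of $h$ are
\[
\lambda_\Delta=1+o(1),\qquad\lambda_1=\sigma rc^{\prime2}[1+o(1)],\qquad\lambda_0=o(r),
\]
and the eigenvectors tend to $a_\Delta$, $c'b_v$, and $a_0$, respectively. For $i\neq j$,
\begin{equation}
\Gamma_{ij}\equiv n_i^\dagger\frac{dn_j}{dr}
=\frac{\sigma\,n_i^\dagger Bn_j}{\lambda_j-\lambda_i}
=\frac{n_i^\dagger An_j}{r(\lambda_i-\lambda_j)}.
\end{equation}
The first form gives $\Gamma_{1\Delta}\to\sigma c'a_v^\dagger a_\Delta$ and $\Gamma_{0\Delta}\to0$. For $\Gamma_{10}$, we note that $(1-\lambda_i)\,a_\Delta^\dagger n_i=-\sigma r\,a_\Delta^\dagger Bn_i$ and $Bn_0\to0$. Therefore, $a_\Delta^\dagger n_1=O(r)$ and $a_\Delta^\dagger n_0=o(r)$, so that $n_1^\dagger An_0=\eta c'b_v^\dagger Z_\Delta a_0+o(\eta)$. The second form then gives
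\[
\Gamma_{10}\to\frac{\sigma\,b_v^\dagger Z_\Delta a_0}{c'y^2}.
\]

The couplings are bounded and the range of $r$ has length $O(\sqrt\eta)$. We may thus fix the phases by $\Gamma_{jj}=0$ without changing the limits, and $O_{ij}=\delta_{ij}+\int_r^{r'}\Gamma_{ij}\,dr+O(\eta)$. The maximum in Eq.~(\ref{eq:overlap}) is attained on the diagonal. By unitarity, each $1-|O_{jj}|^2$ is at least the smaller of $|O_{1\Delta}|^2$ and $|O_{10}|^2$. As the limiting couplings have constant phases, we obtain, for $y<y'$,
\begin{equation}
\frac{\mathcal E}{\sqrt\eta}\geq\int_y^{y'}\min\left\{s'c',\frac{\gamma_\Delta}{c^{\prime2}\tau^2}\right\}d\tau-o(1).
\end{equation}
The integral over $(0,\infty)$ equals $2\sqrt{\gamma_\Delta\tan\theta'}$. A compact interval captures as large a fraction of this as we wish, and one of the $N$ ranges contains at least $1/N$ of that. Repeating the argument at large $r$ by means of Eq.~(\ref{eq:duality}), we conclude that \emph{every reduction with $N$ ranges has a worst-case error}
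\begin{equation}
\mathcal E\geq\frac{2-o(1)}{N}\sqrt{\tan\theta'}\,
\max\left\{\sqrt{\gamma_\Delta\eta},\sqrt{\gamma_v\zeta}\right\}.
\label{eq:lower}
\end{equation}

Thus, both square roots in Eq.~(\ref{eq:upper}) are unavoidable. For standard interactions, $\gamma_\Delta=\sin2\theta_{12}$ and $S^{(0)}$ has $N=2$. The two bounds then differ asymptotically by the factor $2/\sqrt{\sin2\theta_{12}}\simeq2.1$. The matrix $S^{(1)}$ is not subject to Eq.~(\ref{eq:lower}), because $e^\Omega$ mixes $n$ with the other states.

\subsection{The condition for an exact reduction}

If $H_0$ and $W$ share an eigenvector, that state decouples exactly for all profiles. Otherwise, one could still hope to solve a particular profile by a chain of two-flavor problems, each built from the solutions of the preceding ones. We now exclude this for the most common profiles. We work at fixed energy, take $H_0$ and $W$ traceless, and use only the fact that the three squared masses are not equally spaced. The NSIs are arbitrary.

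We consider profiles with a parameter $z>0$ such that $dx/dz>0$ and $V$ are real polynomials in $z$ and $1/z$, with $V$ nonconstant. Polynomials in $x$ are of this type, with $x=x_0(z-1/z)$, and so are exponentials, with $x=x_0\ln z$. The same is true of a density that is polynomial in the radius, as in the shells of the Preliminary Reference Earth Model \cite{PREM}. Indeed, on a chord with impact parameter $x_0>0$, we put $x=x_0(z-1/z)/2$, and the radius is $x_0(z+1/z)/2$. The physical density needs to have this form only in the region considered, since we continue the equation
\begin{equation}
\frac{dS}{dz}=-\I\,\frac{dx}{dz}\,[H_0+V(z)W]\,S,\qquad S(z_0)=1,\quad z_0>0,
\label{eq:z}
\end{equation}
to all $z\neq0$.

We call a function \emph{two-flavor expressible} if it belongs to the last member of a finite chain $\mathbb C(z)=\mathcal F_0\subset\dots\subset\mathcal F_k$ of fields of meromorphic functions on some disk. Each field is obtained from the previous one by adjoining either the roots of a polynomial or the entries of a fundamental matrix of a $2\times2$ linear differential system, with coefficients in the previous field. The systems need not be Hermitian, so that integrals and exponentials of integrals are included. This notion of solvability by second-order equations goes back to Fano and Singer \cite{Fano,Singer}.

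We will need the following facts from Picard--Vessiot theory \cite{vdPS}. The differential automorphisms of $\mathcal F(S)$ over $\mathcal F$ act as $S\to SC$ with constant matrices $C$. These form an algebraic group, the Galois group, whose dimension is the transcendence degree of the extension and whose fixed field is $\mathcal F$. An intermediate Picard--Vessiot extension corresponds to a normal subgroup, and the quotient is its Galois group.

Let $G$ be the Galois group of Eq.~(\ref{eq:z}) over $\mathbb C(z)$. Since $\det S=1$, we have $G\subset{\rm SL}(3,\mathbb C)$. By Chevalley's theorem \cite{HumphreysG}, $G$ is the stabilizer of a line $\mathbb Cw$ in some algebraic representation $\rho$ of ${\rm SL}(3,\mathbb C)$. We will show that $\rho(S)$ leaves this line fixed. This is the criterion for a reduced form in Ref.~\cite{ACW}, and here it follows from unitarity. We choose an inner product that makes $\rho$ unitary on ${\rm SU}(3)$, normalize $w$, and define
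\[
X(z)=\rho(S)\,ww^\dagger\rho(S)^{-1}.
\]
The ratios of the components of $\rho(S)w$ are invariant under $G$, and are hence rational in $z$. For $z>0$, the matrix $X$ is the orthogonal projector onto $\rho(S)w$, so that its entries are rational functions as well. They have no poles except possibly at $0$ and $\infty$, because $S$ can be continued along every path avoiding these points. Since they are bounded on the positive axis, they have no poles there either, and $X$ is constant. Thus, $S(z)\in G$ for all $z>0$. Differentiating, we find that $H_0+V(z)W$ lies in the Lie algebra $\mathfrak g$ of $G$. As $V$ is nonconstant, $\mathfrak g$ contains both $H_0$ and $W$.

Suppose that $H_0$ and $W$ have no common eigenvector. Being Hermitian, they then have no common invariant plane either, and $\mathfrak g$ acts irreducibly. An irreducible algebra of traceless matrices is semisimple \cite{HumphreysL}, which in three dimensions leaves $\mathfrak{sl}(3)$ and the spin-one representation of $\mathfrak{sl}(2)$. In the latter, every element has equally spaced eigenvalues, which $H_0$ does not. Therefore, $G={\rm SL}(3,\mathbb C)$.

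This remains the Galois group along any chain of the above kind. To see this, assume that it is the group over $\mathcal F_i$. The extension $\mathcal F_{i+1}/\mathcal F_i$ is Picard--Vessiot and has transcendence degree at most four. The group over $\mathcal F_{i+1}$ is thus a normal subgroup of ${\rm SL}(3,\mathbb C)$ of dimension at least $8-4$. Since all proper normal subgroups are finite, it is the whole group.

Finally, if $P_{\alpha\beta}=S_{\beta\alpha}(S^{-1})_{\alpha\beta}$ belonged to $\mathcal F_k$, it would be unchanged by $S\to SC$ for all $C\in{\rm SL}(3,\mathbb C)$. At $z=z_0$, this would make $|C_{\beta\alpha}|^2$ constant on ${\rm SU}(3)$, which is false. We have proved the following:

\emph{For each of the above profiles, all probabilities are two-flavor expressible as functions of the baseline if $H_0$ and $W$ share an eigenvector. If they do not, none of the nine probabilities is.}

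For three distinct masses, the condition reads
\begin{equation}
(U^\dagger WU)_{ij}=(U^\dagger WU)_{ik}=0
\end{equation}
for some permutation $(i,j,k)$ of $(1,2,3)$. When $\zeta=0$, it says that $a_v$ is orthogonal to a mass eigenstate. It fails for standard interactions, since no $U_{ei}$ vanishes. In particular, the known three-flavor solutions for exponential and linear densities \cite{OW,LOW} cannot be rewritten through finitely many two-flavor solutions.

\section{Application to realistic parameters}
\label{sec:application}

The numbers in this section are direct evaluations of the bounds in Sec.~\ref{sec:reduction}, and no simulation is involved. We use $\eta\leq1/64$ and $\sin^2\theta_{13}\leq0.023$, which cover the best-fit values for both mass orderings \cite{NuFit}. By the triangle inequality, $\theta'$ exceeds $\theta_{13}$ by at most the angle between $a_v$ and $\nu_e$. Thus, $\theta'\leq20^\circ$ holds whenever this angle is below $11^\circ$, for any flavor direction and any phases.

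\subsection{Arbitrary monotonic profiles}

Table~\ref{tab:bounds} lists the bounds for profiles that may extend from vacuum to any density. For standard interactions, two two-flavor problems and their integrals $J$ give every probability to within $0.005$. This includes profiles that cross both the solar and the atmospheric resonance, with any degree of adiabaticity.

\begin{table}
\begin{tabular}{lcccccc}
\hline\hline
Case & $\ell_1$ & $\ell_2$ & $\ell_3$ & $S^{(0)}$ & $S^{(1)}$ & $p=2$\\
\hline
Standard interactions & 0.052 & 0.085 & 0 & 0.14 & 0.005 & $1.3\cdot10^{-4}$\\
$\theta'\leq20^\circ$, $\zeta=0$ & 0.110 & 0.097 & 0 & 0.21 & 0.011 & $3.8\cdot10^{-4}$\\
$\theta'\leq20^\circ$, $\zeta\leq0.01$ & 0.114 & 0.175 & 0.086 & 0.38 & 0.026 & $1.3\cdot10^{-3}$\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the lengths (\ref{eq:lengths}) and on the errors (\ref{eq:main}) and (\ref{eq:orderp}) in the evolution matrix. We have used $r_1=1/4$, with $r_2=\infty$ in the first two rows and $r_2=5$ in the last.}
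\label{tab:bounds}
\end{table}

\subsection{Trajectories through the Earth}

We consider an Earth model with constant-density crust layers, and with a mantle and a core in each of which the electron density increases with depth by a factor of at most 1.7. This accommodates the ranges 3.3--5.6~g/cm$^3$ and 9.9--13.1~g/cm$^3$ \cite{PREM}. The two regions may have different compositions, and we assume $\theta'\leq20^\circ$ and $\zeta\leq0.01$ in both. The crust layers are treated exactly. The rest of a trajectory consists of two monotonic pieces, or four if it crosses the core.

Each piece lies in an interval $r_-\leq r\leq r_+=1.7r_-$, where a single decoupled state suffices. For $r_+\leq0.3$, we use Eq.~(\ref{eq:low}). Since $r\,df_\Delta/dr$ is increasing,
\[
\ell\leq f_\Delta(0.3)-f_\Delta(0.3/1.7)<0.074.
\]
For $r_-\geq4$, Eq.~(\ref{eq:high}) similarly gives $\ell\leq f_v(4)-f_v(6.8)<0.056$. In the remaining case, we use Eq.~(\ref{eq:mid}). Its integrated numerator is convex in $r_-$, and $q$ is convex in $r$. Evaluating them at the endpoints, we find $\ell\leq0.0377/0.535<0.071$.

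By Eq.~(\ref{eq:onerange}), each piece contributes less than $0.074^2/2$ to the error of $S^{(1)}$. Hence, at all energies and zenith angles,
\begin{equation}
|P_{\alpha\beta}-P^{(1)}_{\alpha\beta}|<
\begin{cases}
0.0055&\text{for mantle trajectories,}\\
0.011&\text{for core-crossing trajectories.}
\end{cases}
\end{equation}
This includes sub-GeV energies, where $\Delta m_{21}^2$ cannot be neglected, and high energies, where $\zeta r\gtrsim1$. Both regions lie outside the limit treated in Refs.~\cite{BO,GMS}.

\section{Summary and conclusions}
\label{sec:summary}

We have extended the two-flavor framework for neutrino oscillations with NSIs to nonzero $\Delta m_{21}^2$ and to interaction matrices with three distinct eigenvalues. The fixed decoupled state is replaced by one of three density-dependent eigenstates, and we have bounded the total distance that each of them moves. For any monotonic profile, this gives the evolution matrix with an error of order $\sqrt\eta+\sqrt\zeta$, which one integration per factor reduces to order $\eta+\zeta$. The constants are explicit and do not depend on the energy, the baseline, or the shape of the profile.

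We have also shown how far such reductions can go. With a fixed number of density ranges, no choice of decoupled states improves the square-root law for generic parameters. For polynomial, exponential, and Earth-shell profiles, a common eigenvector of the vacuum and matter terms is necessary and sufficient for an exact solution through finitely many two-flavor problems.

The price of the extension is that the two-flavor Hamiltonian is no longer linear in the density. In addition, the bounds are small only if $\zeta$ is small and $a_v$ is not close to $a_\Delta$, they grow with the number of monotonic pieces, and they assume a fixed composition within each piece. Since they make no use of cancellations in the oscillating integral $J$, the actual errors for smooth profiles may be considerably smaller.

\end{document}
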